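\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\zb}{{\bar z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rR}{\mathrm{R}}
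\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{A short proof of the index bounds for $2$-spheres in the $2n$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Ball and Madnick for the Morse index and nullity of linearly full branched minimal $2$-spheres in the round $2n$-sphere, including the characterization of the spheres of least index and the extension to totally isotropic surfaces of any genus. An integration by parts for bivector-valued functions reduces all of the bounds to a dimension count for one linear map. A further argument shows that this map is surjective in genus zero, which determines the index and nullity exactly.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Minimal $2$-spheres in round spheres are governed by holomorphic data, as Calabi \cite{Calabi}, Chern \cite{Chern} and Barbosa \cite{Barbosa} showed. If such a sphere is \emph{linearly full}, meaning that it lies in no equator, then the ambient dimension is an even number $2n$, and the sphere has a holomorphic \emph{twistor lift} to the space of isotropic $n$-planes in $\C^{2n+1}$. Two minimal spheres are \emph{twistor-equivalent} if their lifts differ by an element of $\SO(2n+1,\C)$. The basic example is the Bor\r{u}vka immersion, which has constant curvature and area $2\pi n(n+1)$.

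This article concerns the Morse index $\Ind(f)$ and the nullity $\Null(f)$ of the second variation of area. We assume $n\geq2$ throughout, so that the normal bundle is non-zero. Our main purpose is to give a simpler proof of the following result.

\begin{theorem}[Ball--Madnick {\cite[Theorem 1.1]{BM}}]\label{thm:main}
Every linearly full branched minimal immersion $f:S^2\to S^{2n}$ satisfies
\[
(n-2)\frac{\Area(f)}{\pi}+n(n+3)\leq\Ind(f)\leq(n-1)\frac{\Area(f)}{\pi}-n(n-1).
\]
Moreover $\Ind(f)\geq n(n-1)(2n+1)$, and this value is attained exactly when $f$ is twistor-equivalent to the Bor\r{u}vka immersion.
\end{theorem}

The same proof covers the nullity, and it applies to totally isotropic branched immersions of any compact connected Riemann surface $\Sigma$ of genus $g$. Such a map determines holomorphic line bundles $\cG_1,\ldots,\cG_n$ and ramification numbers $b_1,\ldots,b_n\geq0$, of which $b_1$ counts the branch points of $f$ (see \S\ref{sect:isotropic}). Following \cite[\S6]{BM}, put
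\begin{align*}
\rM&=(n-1)\left(\frac{\Area(f)}{\pi}-n(1-g)\right), &
\rR&=\sum_{j=1}^{n-1}(n-j)b_j,\\
\rN&=\frac{\Area(f)}{\pi}+2(n^2-3)(1-g)-2b_1+2h^1(\cG_{n-1}\otimes\cG_n), &
\sigma&=\sum_{k=1}^{n-2}h^1(\cG_k\otimes\cG_{k+1}).
\end{align*}

\begin{theorem}\label{thm:general}
Every linearly full, totally isotropic branched immersion $f:\Sigma\to S^{2n}$ satisfies
\[
\rM-2\rR-2\sigma\leq\Ind(f)\leq\rM,\qquad
\rN\leq\Null(f)\leq\rN+4\rR+4\sigma.
\]
\end{theorem}

These are Theorems 1.3 and 1.4 of \cite{BM}, except that the upper index bound there has an additional non-negative cohomological term. In genus zero, a little more work shows that two of the four inequalities are always equalities. This is proved in \cite{BM} when $\rR=0$, and appears to be new in general.

\begin{theorem}\label{thm:exact}
Every linearly full branched minimal immersion $f:S^2\to S^{2n}$ satisfies
\[
\Ind(f)=(n-1)\left(\frac{\Area(f)}{\pi}-n\right),\qquad
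\Null(f)=\frac{\Area(f)}{\pi}+2(n^2-3)-2b_1.
\]
\end{theorem}

Our method is to replace a normal field $V$ by a function $\xi=f\wedge V+Z$ with values in the fixed vector space $\Lambda^2\C^{2n+1}$, where $Z$ is an auxiliary term. Like every vector-valued function on a closed Riemann surface, $\xi$ satisfies $\|\del\xi\|=\|\delbar\xi\|$. Splitting both sides into orthogonal components expresses the second variation as
\begin{equation}\label{eq:intro}
q(V)=\|D\xi\|^2-\|L\xi\|^2,
\end{equation}
where $D$ is a Dolbeault operator and $L\xi=\del f\wedge V+\del Z$. For exactly one choice of $Z$, the form $L\xi$ is holomorphic. The index of $q$ is therefore at most the dimension of a space of holomorphic forms, and it is at least the rank of $L$ on $\ker D$. This rank is easy to estimate because the system $L\xi=0$ is triangular.

\subsection{Context}

Ejiri \cite{Ejiri} obtained area-decreasing variations of minimal $2$-spheres from holomorphic sections of the normal bundle. Montiel--Urbano \cite{MU} computed the index of unbranched totally isotropic surfaces in $S^4$, and Karpukhin \cite{Karpukhin} proved a lower bound for branched $2$-spheres in every $S^{2n}$.

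The closest work to ours is \cite{BM}, which builds on \cite{Ejiri,MU} and contains the only earlier proof of Theorem \ref{thm:main} that we know. There, the second variation is the first of $n$ quadratic forms on $n$ different bundles. Curvature computations and a commutation identity show that consecutive forms differ by a difference of two squares. Four inductions, one for each bound, then carry negative directions or Jacobi fields along the chain, with cohomological obstructions counted at each step. The equality case also uses the index of the Bor\r{u}vka sphere \cite{BM0} and the twistor invariance of the index \cite{Karpukhin}.

We owe to \cite{BM} the idea of a difference of squares, one measuring holomorphicity and the other horizontality. Indeed, \eqref{eq:intro} is what results from summing the identities of \cite[Corollary 5.4]{BM}. Our contribution is that the sum has a direct proof in flat space and can be used in a single step. This removes the intermediate forms, their Weitzenb\"ock formulas and the four inductions, as well as the two outside inputs to the equality case.

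The operator $L$ is a form of the linearized horizontality operator of twistor theory. Lemaire--Wood \cite{LW}, for $n=2$, and Karpukhin \cite{Karpukhin}, for all $n$, lift Jacobi fields of linearly full harmonic $2$-spheres to infinitesimal horizontal holomorphic deformations. Caniato \cite{Caniato} uses a filtration to prove surjectivity of the linearized horizontality operator along certain branched covers of the Bor\r{u}vka sphere. We do not use these results. Theorem \ref{thm:exact} does rely on a rigidity lemma of Karpukhin, whose proof we include.

\subsection{Organization}

Classical material is recalled in \S\ref{sect:isotropic}. The identity \eqref{eq:intro} is proved in \S\ref{sect:secondvar}, Theorem \ref{thm:general} in \S\ref{sect:bounds}, and Theorem \ref{thm:main} in \S\ref{ssect:main}. Theorem \ref{thm:exact} is proved in \S\ref{ssect:exact}, and the other two theorems do not depend on it. Apart from standard facts about holomorphic bundles and elliptic equations, we quote only Calabi's isotropy theorem and the second variation formula.

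\subsection*{AI use disclosure}

The text and proofs of this article were produced by an AI language model.

\section{Totally isotropic surfaces}\label{sect:isotropic}

Let $\langle\cdot,\cdot\rangle$ be the standard complex bilinear form on $\C^{2n+1}$. Norms and orthogonality always refer to the Hermitian form $\langle u,\bar v\rangle$. We write $z=x+iy$ for a local holomorphic coordinate on $\Sigma$, $\cK$ for the canonical bundle, and $\Gamma$ for smooth sections. A smooth subbundle $\mathcal F$ of a trivial Hermitian bundle is always given the holomorphic structure $\pi_{\mathcal F}\circ\delbar$, where $\pi_{\mathcal F}$ is orthogonal projection.

A \emph{branched minimal immersion} $f:\Sigma\to S^{2n}$ is a non-constant smooth map with $\langle f_z,f_z\rangle=0$ and
\begin{equation}\label{eq:harmonic}
f_{z\zb}=-|f_z|^2f.
\end{equation}
Its area form is $2|f_z|^2\,dx\,dy$. It is \emph{totally isotropic} if $\langle\del_z^jf,\del_z^kf\rangle=0$ for all $j,k\geq1$. Calabi's theorem \cite{Calabi} says that this always holds when $\Sigma=S^2$. From now on, $f$ is linearly full and totally isotropic.

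\subsection{The harmonic sequence}

The following splitting is classical \cite{Calabi,Chern,Barbosa,EW}. We recall its proof for completeness.

\begin{prop}\label{prop:sequence}
There is an orthogonal splitting $\Sigma\times\C^{2n+1}=\cG_{-n}\oplus\cdots\oplus\cG_n$ into smooth line bundles, with $\cG_0=\C f$ and $\cG_{-k}=\overline{\cG_k}$, such that:
\begin{enumerate}[(a)]
\item Away from a finite set, $f_z,\ldots,\del_z^kf$ span $\cG_1\oplus\cdots\oplus\cG_k$ for $1\leq k\leq n$.
\item $\del_z\Gamma(\cG_k)\subset\Gamma(\cG_k\oplus\cG_{k+1})$ and $\del_\zb\Gamma(\cG_k)\subset\Gamma(\cG_{k-1}\oplus\cG_k)$, where $\cG_{\pm(n+1)}=0$.
\item For $1\leq k\leq n$, the bundle map $\Phi_k=\pi_{\cG_k}\circ\del:\cG_{k-1}\to\cK\otimes\cG_k$ is holomorphic and not identically zero.
\end{enumerate}
\end{prop}

\begin{proof}
For $k\geq1$, isotropy gives $\del_z^kf\perp f$, and \eqref{eq:harmonic} shows that $\del_\zb\del_z^kf$ is a combination of $f,\ldots,\del_z^{k-1}f$. Hence $f_z\wedge\cdots\wedge\del_z^kf$ is a local holomorphic section of $\Lambda^k(f^\perp)$. Let $m$ be the largest $k$ for which it is not identically zero. For $k\leq m$, dividing out its zeros extends $\operatorname{span}(f_z,\ldots,\del_z^kf)$ to a rank $k$ bundle $\cO_k$ over $\Sigma$. The sum $\overline{\cO_m}\oplus\C f\oplus\cO_m$ is orthogonal by isotropy. It is closed under differentiation, hence constant, so $m=n$ by linear fullness.

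For $k\geq1$, let $\cG_k$ be the orthogonal complement of $\cO_{k-1}$ in $\cO_k$, where $\cO_0=0$. This gives (a). Put $\cW_k=\bigoplus_{j\leq k}\cG_j$. For $k\geq-1$, the construction gives $\del_\zb\Gamma(\cW_k)\subset\Gamma(\cW_k)$ and $\del_z\Gamma(\cW_k)\subset\Gamma(\cW_{k+1})$. Differentiating the relation $\cG_k\perp\cW_{k-1}$ now gives (b) for $k\geq1$. The case $k=0$ is clear, and $k<0$ follows by conjugation. Finally, $\cG_k\cong\cW_k/\cW_{k-1}$ holomorphically, and $\del_z$ takes holomorphic sections of $\cW_{k-1}$ to holomorphic sections of $\cW_k$. So $\Phi_k$ is holomorphic, and it is non-zero by (a).
\end{proof}

\subsection{Degrees and ramification}

For $1\leq k\leq n$, let $a_k=\deg\cG_k$, and let $b_k$ be the number of zeros of $\Phi_k$ with multiplicity. The bundle $\cW_{-k}$ defines a holomorphic curve $\Psi_k$ of isotropic $(n-k+1)$-planes, and $\Psi_1$ is the twistor lift. Differentiating $\langle\cG_{-k},\cG_{k-1}\rangle=0$ shows that the derivative $\cG_{-k}\to\cK\otimes\cG_{1-k}$ of $\Psi_k$ is minus the transpose of $\Phi_k$. Thus $b_k$ is the total ramification of $\Psi_k$, as in \cite{BM}.

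Since $b_k=2g-2+a_k-a_{k-1}$ with $a_0=0$, we have
\begin{equation}\label{eq:degrees}
a_k=2k(1-g)+b_1+\cdots+b_k,\qquad \sum_{k=1}^{n-1}a_k=n(n-1)(1-g)+\rR.
\end{equation}
The holomorphic subbundle $\cW_{-1}$ of the trivial bundle has second fundamental form $s\mapsto-\langle s,f_z\rangle f\,dz$. By the Chern--Weil formula its degree is $-\frac1\pi\int|f_z|^2\,dx\,dy$, that is,
\begin{equation}\label{eq:area}
a_1+\cdots+a_n=\frac{\Area(f)}{2\pi}.
\end{equation}
It follows that
\begin{equation}\label{eq:lower}
\rM-2\rR=(n-2)\frac{\Area(f)}{\pi}+2a_n+n(n-1)(1-g).
\end{equation}

\section{The second variation}\label{sect:secondvar}

For vector-valued $1$-forms we use the conformally invariant norm $\|u\,dz\|^2=\|u\,d\zb\|^2=\int_\Sigma|u|^2\,dx\,dy$, with Hermitian product $(\cdot,\cdot)$. If $u$ is a smooth function from $\Sigma$ to a Hermitian vector space, then Stokes' theorem gives
\begin{equation}\label{eq:stokes}
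\|\del u\|^2=\|\delbar u\|^2.
\end{equation}

\subsection{The normal bundle}

Let $\cN=\cG_2\oplus\cdots\oplus\cG_n$. The complexified tangent and normal bundles of $f$, extended across the branch points, are $\cG_1\oplus\cG_{-1}$ and $\cN\oplus\overline{\cN}$. Denote the projections onto them by $\top$ and $\perp$. The second variation of area along a smooth real normal field $U$ is
\[
I(U)=4\int_\Sigma\left(|U_z^\perp|^2-|U_z^\top|^2-|f_z|^2|U|^2\right)dx\,dy;
\]
see \cite{Simons}, and \cite[\S2]{EM} for the branched case. By definition, $\Ind(f)$ and $\Null(f)$ are the index and nullity of $I$.

Write $U=V+\overline V$ with $V\in\Gamma(\cN)$, so that $U_z=V_z+\overline{V_\zb}$. By Proposition \ref{prop:sequence}(b), $V_z$ lies in $\cN$ and $V_\zb$ lies in $\cG_1\oplus\cN$. The integrand is therefore $|V_z|^2+|V_\zb|^2-2|V_\zb^\top|^2-2|f_z|^2|V|^2$. By \eqref{eq:stokes}, $I(U)=8q(V)$, where
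\begin{equation}\label{eq:q}
q(V)=\int_\Sigma\left(|V_z|^2-|V_\zb^\top|^2-|f_z|^2|V|^2\right)dx\,dy.
\end{equation}
The form $q$ is Hermitian, so $\Ind(f)$ and $\Null(f)$ are twice its complex index and nullity.

\subsection{A difference of squares}

Give $\Lambda^2\C^{2n+1}$ the Hermitian norm with $|u\wedge v|=|u||v|$ for $u\perp v$. The line bundles $\cG_{j,k}=\cG_j\wedge\cG_k\cong\cG_j\otimes\cG_k$, for $j<k$, are then mutually orthogonal.

\begin{definition}
Define two subbundles of $\Sigma\times\Lambda^2\C^{2n+1}$ by
\[
\cV=\Lambda^2(\cG_1\oplus\cdots\oplus\cG_n),\qquad \cE=(f\wedge\cN)\oplus\cV,
\]
and two operators by
\[
D=\pi_\cE\circ\delbar:\Gamma(\cE)\to\Omega^{0,1}(\cE),\qquad
L=\pi_\cV\circ\del:\Gamma(\cE)\to\Omega^{1,0}(\cV).
\]
\end{definition}

Thus $\ker D=H^0(\cE)$. Proposition \ref{prop:sequence}(b) and the Leibniz rule give
\begin{equation}\label{eq:inclusions}
\del_z\Gamma(\cV)\subset\Gamma(\cV),\qquad
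\del_z\Gamma(\cE)\subset\Gamma(\cE),\qquad
\del_\zb\Gamma(\cV)\subset\Gamma(\cE).
\end{equation}

\begin{prop}\label{prop:identity}
For any $V\in\Gamma(\cN)$ and $Z\in\Gamma(\cV)$, the section $\xi=f\wedge V+Z$ satisfies $L\xi=\del f\wedge V+\del Z$ and
\[
q(V)=\|D\xi\|^2-\|L\xi\|^2.
\]
\end{prop}

\begin{proof}
Differentiating $\xi$ gives the orthogonal decompositions
\[
\del\xi=\underbrace{f\wedge\del V}_{\text{in }\cG_0\wedge\cN}+\underbrace{\del f\wedge V+\del Z}_{L\xi},\qquad
\delbar\xi=\underbrace{\delbar f\wedge V}_{\text{in }\cG_{-1}\wedge\cN}+\underbrace{f\wedge(\delbar V)^\top}_{\text{in }\cG_{0,1}}+\underbrace{f\wedge(\delbar V)^\perp+\delbar Z}_{D\xi}.
\]
So \eqref{eq:stokes}, applied to $\xi$, reads
\[
\|\del V\|^2+\|L\xi\|^2=\int_\Sigma|f_z|^2|V|^2\,dx\,dy+\|(\delbar V)^\top\|^2+\|D\xi\|^2.
\]
Now compare with \eqref{eq:q}.
\end{proof}

Polarizing, with $\xi'=f\wedge V'+Z'$, we obtain
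\begin{equation}\label{eq:polar}
q(V,V')=(D\xi,D\xi')-(L\xi,L\xi').
\end{equation}

\begin{rmk}
In twistor terms, $\cE$ is the normal bundle of $\Psi_1$ and $\cV$ is the vertical bundle along it. The equations $D\xi=0$ and $L\xi=0$ linearize holomorphicity and horizontality; compare \cite[Remark 5.5]{BM}. The proofs below do not use this interpretation.
\end{rmk}

\section{Index and nullity bounds}\label{sect:bounds}

\subsection{Reduction to a linear map}

Let $H=H^0(\cK\otimes\cV)\subset\Omega^{1,0}(\cV)$. We let bivectors act as skew-symmetric matrices by $(u\wedge v)w=\langle v,w\rangle u-\langle u,w\rangle v$. Then $\cG_{j,k}$ annihilates $\cG_l$ unless $l=-j$ or $l=-k$.

\begin{lemma}\label{lem:hodge}
The operator $\del$ is injective on $\Gamma(\cV)$, and $\Omega^{1,0}(\cV)=\del\Gamma(\cV)\oplus H$ orthogonally. Moreover, $\dim H=\rM/2$ and $L(H^0(\cE))\subset H$.
\end{lemma}

\begin{proof}
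Up to a non-vanishing factor, the formal adjoint of $\del:\Gamma(\cV)\to\Omega^{1,0}(\cV)$ is $u\,dz\mapsto\pi_\cV u_\zb$, the Dolbeault operator of $\cK\otimes\cV$. Hodge theory therefore gives the splitting, and identifies $\ker\del$ with $H^1(\cK\otimes\cV)$. A section $Z\in\ker\del$ is an antiholomorphic function on $\Sigma$, hence a constant bivector. It annihilates $f(p)$ for every $p$, so $Z=0$ by linear fullness. Riemann--Roch and \eqref{eq:area} now give
\[
\dim H=\chi(\cK\otimes\cV)=\sum_{1\leq j<k\leq n}(a_j+a_k+g-1)=\rM/2.
\]
Finally, if $D\xi=0$, then \eqref{eq:polar} with $V'=0$ gives $(L\xi,\del Z')=0$ for all $Z'\in\Gamma(\cV)$, so $L\xi\in H$.
\end{proof}

We now have a linear map of finite-dimensional spaces,
\[
L:H^0(\cE)\longrightarrow H.
\]
Let $T$ be its kernel and $C\subset H$ the orthogonal complement of its image. Write $t$ and $c$ for their complex dimensions.

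\begin{prop}\label{prop:reduction}
We have $\rM-2c\leq\Ind(f)\leq\rM$ and $2t\leq\Null(f)\leq2t+2c$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:hodge}, for each $V\in\Gamma(\cN)$ there is exactly one $Z\in\Gamma(\cV)$ with $\del f\wedge V+\del Z\in H$. This identifies $\Gamma(\cN)$ with the space
\[
X=\{\xi\in\Gamma(\cE):L\xi\in H\},
\]
which contains $H^0(\cE)$. On $X$, the form $q$ is $\|D\xi\|^2-\|L\xi\|^2$.

\emph{The lower index bound.} The form $q$ is negative definite on any complement of $T$ in $H^0(\cE)$, and such a complement has dimension $\dim H-c$.

\emph{The upper index bound.} The form $q$ is non-negative on the kernel of $L:X\to H$, which has codimension at most $\dim H$.

\emph{The nullity bounds.} Let $J\subset X$ be the null space of $q$. By \eqref{eq:polar}, $T\subset J$. If $\xi\in J$, then \eqref{eq:polar} with $\xi'\in H^0(\cE)$ shows that $L\xi\in C$. If in addition $L\xi=0$, then $\|D\xi\|^2=q(\xi)=0$, so $\xi\in T$. Hence $L$ embeds $J/T$ in $C$.
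\end{proof}

\subsection{The dimension count}

\begin{lemma}\label{lem:kernel}
We have $t\leq\sum_{m=1}^{n-1}h^0(\cG_m\otimes\cG_{m+1})$.
\end{lemma}

\begin{proof}
For $0\leq j<k\leq n$, let $\xi_{j,k}$ be the $\cG_{j,k}$-component of $\xi\in\Gamma(\cE)$, and put $\xi_{j,k}=0$ for other indices. Note that $\xi_{0,1}=0$. Filter $T$ by
\[
T_m=\{\xi\in T:\xi_{j,k}=0\text{ whenever }j>m\},\qquad 0=T_{-1}\subset T_0\subset\cdots\subset T_{n-1}=T.
\]
Let $\xi\in T_m$ with $m\geq0$, and let $m+2\leq k\leq n$. By Proposition \ref{prop:sequence}(b), only $\xi_{m,k}$, $\xi_{m+1,k-1}$ and $\xi_{m+1,k}$ contribute to the $\cG_{m+1,k}$-component of $\del\xi$, and the last two vanish. So $L\xi=0$ gives $(\Phi_{m+1}\otimes1)\xi_{m,k}=0$. Since $\Phi_{m+1}$ has finitely many zeros, $\xi_{m,k}=0$.

It follows that the map $\xi\mapsto\xi_{m,m+1}$ on $T_m$ has kernel $T_{m-1}$. In particular $T_0=0$. For $m\geq1$, only $\xi_{m,m+1}$ and $\xi_{m,m+2}=0$ contribute to the $\cG_{m,m+1}$-component of $\delbar\xi$, so $D\xi=0$ implies that $\xi_{m,m+1}$ is holomorphic. Thus $T_m/T_{m-1}$ embeds in $H^0(\cG_m\otimes\cG_{m+1})$.
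\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $e=h^1(\cG_{n-1}\otimes\cG_n)$. The Euler characteristic depends only on rank and degree, so \eqref{eq:degrees} and \eqref{eq:area} give
\begin{align*}
\chi(\cE)-\chi(\cK\otimes\cV)&=\sum_{k=2}^na_k+(n^2-1)(1-g)=\frac{\rN}{2}-e,\\
\sum_{m=1}^{n-1}\chi(\cG_m\otimes\cG_{m+1})&=\sum_{k=2}^na_k+\sum_{k=1}^{n-1}a_k+(n-1)(1-g)=\frac{\rN}{2}-e+\rR.
\end{align*}
By the first line,
\begin{equation}\label{eq:t-c}
t-c=h^0(\cE)-\dim H=\frac{\rN}{2}+h^1(\cE)-e.
\end{equation}
The projection $\cE\to\cG_{n-1,n}$ is holomorphic by Proposition \ref{prop:sequence}(b). It is surjective on $(0,1)$-forms, hence on $H^1$, so $h^1(\cE)\geq e$. Combining this with Lemma \ref{lem:kernel} and the second line, we get
\[
\frac{\rN}{2}+c\leq t\leq\frac{\rN}{2}+\rR+\sigma.
\]
In particular $c\leq\rR+\sigma$. All four bounds now follow from Proposition \ref{prop:reduction}.
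\end{proof}

\section{Consequences in genus zero}\label{sect:genuszero}

Let $f:S^2\to S^{2n}$ be a linearly full branched minimal immersion. It is totally isotropic by Calabi's theorem. By \eqref{eq:degrees} each $a_k$ is positive, so all the numbers $h^1(\cG_k\otimes\cG_{k+1})$ vanish. Also,
\begin{equation}\label{eq:spherearea}
a_n=2n+\sum_{j=1}^nb_j,\qquad
\frac{\Area(f)}{\pi}=2n(n+1)+2\sum_{j=1}^n(n-j+1)b_j.
\end{equation}

\subsection{The sharp index bound}\label{ssect:main}

For the equality case we need Barbosa's description \cite{Barbosa} of the spheres of least area, which has a short proof.

\begin{lemma}\label{lem:barbosa}
The map $f$ is twistor-equivalent to the Bor\r{u}vka immersion if and only if $b_1=\cdots=b_n=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:spherearea}, the $b_j$ all vanish exactly when $\Area(f)=2\pi n(n+1)$. The Bor\r{u}vka immersion has this area, and twistor equivalence preserves $\Area(f)=-2\pi\deg\cW_{-1}$. It remains to show that any two maps with all $b_j=0$ are twistor-equivalent.

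For such a map, the holomorphic subbundle $\cG_{-n}$ has degree $-2n$. It is therefore spanned over $\C\subset S^2$ by a polynomial $\psi(z)=\sum_{j=0}^{2n}v_jz^j$. At a general point, $\psi,\ldots,\psi^{(j)}$ span $\cW_{j-n}$ for $0\leq j\leq2n$. Consequently the $v_j$ form a basis, $\Psi_1$ is spanned by $\psi,\ldots,\psi^{(n-1)}$, and $\langle\psi,\psi^{(j)}\rangle=0$ for $j<2n$. The non-zero polynomial $\langle\psi(z),\psi(w)\rangle$ is thus divisible by $(z-w)^{2n}$. Its degree in each variable is at most $2n$, so after rescaling $\psi$ it equals $(z-w)^{2n}$. The Gram matrix $\langle v_j,v_k\rangle$ is then independent of $f$. Hence any two such curves $\psi$, and so their twistor lifts, differ by some $A\in\mathrm O(2n+1,\C)$. One of $\pm A$ has determinant $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is $\Ind(f)\leq\rM$. Theorem \ref{thm:general}, \eqref{eq:lower} and \eqref{eq:spherearea} give
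\[
\Ind(f)\geq(n-2)\frac{\Area(f)}{\pi}+n(n+3)+2\sum_{j=1}^nb_j\geq n(n-1)(2n+1)+2\sum_{j=1}^nb_j.
\]
This proves both lower bounds, and shows that $\Ind(f)=n(n-1)(2n+1)$ forces all $b_j=0$. Conversely, if all $b_j=0$, then $\rM=n(n-1)(2n+1)$, so the upper and lower bounds agree. Lemma \ref{lem:barbosa} completes the proof.
\end{proof}

\begin{rmk}
In the same way, \eqref{eq:spherearea} gives $\rN=(2n+3)(2n-2)+2\rR+2(b_2+\cdots+b_n)$. By Theorem \ref{thm:general}, $\Null(f)\geq(2n+3)(2n-2)$, with equality exactly when all $b_j=0$. This recovers the whole of \cite[Theorem 1.2]{BM}.
\end{rmk}

\subsection{The exact index and nullity}\label{ssect:exact}

Theorem \ref{thm:exact} amounts to the vanishing of $C$. The following infinitesimal rigidity lemma is due to Karpukhin \cite[\S3.2]{Karpukhin}. We prove it by Calabi's method of holomorphic differentials.

\begin{lemma}\label{lem:rigid}
Suppose $Y:S^2\to\C^{2n+1}$ is smooth and satisfies $Y_{z\zb}=-|f_z|^2Y$ and $\langle Y,f\rangle=0$. Then $Y=Af$ for a constant skew-symmetric matrix $A$.
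\end{lemma}

\begin{proof}
For monomials $\alpha,\alpha'$ in $\del_z$ and $\del_\zb$, put
\[
[\alpha,\alpha']=\langle\alpha Y,\alpha'f\rangle+\langle\alpha f,\alpha'Y\rangle,
\]
and call $\deg\alpha+\deg\alpha'$ the order of this bracket. Brackets are symmetric and obey the Leibniz rule. Since $Y$ and $f$ solve the same equation, a bracket with an entry divisible by $\del_z\del_\zb$ is a combination of brackets whose order is lower by at least two.

We claim that all brackets vanish. In orders $0$ and $1$ this follows from $[1,1]=0$ and symmetry. Let $m\geq2$, and assume the claim in orders less than $m$. By the Leibniz rule, a bracket $[\alpha,\alpha']$ of order $m$ equals $\pm[\alpha\alpha',1]$, so it vanishes if both $\del_z$ and $\del_\zb$ occur in it. Let $\phi=[\del_z^m,1]$. The differential $\phi\,dz^m$ is globally defined because the lower brackets vanish, and
\[
\phi_\zb=[\del_z^m\del_\zb,1]+\del_z[\del_z^{m-1},\del_\zb]-[\del_z^{m-1},\del_z\del_\zb]=0.
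\]
Since $\deg\cK^m<0$, we get $\phi=0$. Similarly $[\del_\zb^m,1]=0$, which proves the claim.

For each $p'$, the function $F(p,p')=\langle Y(p),f(p')\rangle+\langle f(p),Y(p')\rangle$ therefore vanishes to infinite order at $p=p'$. It is real-analytic by elliptic regularity, so $F=0$. Choose points $p_i$ for which the $f(p_i)$ form a basis, and define $A$ by $Af(p_i)=Y(p_i)$. The equations $F(p_i,p_j)=0$ say that $A$ is skew-symmetric, and the equations $F(p,p_i)=0$ then give $Y(p)=Af(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Take adjoints with respect to a smooth conformal metric on $S^2$. By \eqref{eq:inclusions}, no projections are needed: up to a common positive factor,
\[
L^*(u\,dz)=-u_\zb,\qquad D^*(v\,d\zb)=-v_z.
\]
In particular, $H^1(\cE)\cong\ker D^*$ consists of antiholomorphic vector-valued $1$-forms on $S^2$, so it is zero.

Let $\omega\in C$. Then $L^*\omega\perp\ker D$, so $L^*\omega=D^*\eta$ for some $\eta\in\Omega^{0,1}(\cE)$. By the formulas above, this says that $\omega+\eta$ is closed. Hence there is a function $\beta:S^2\to\Lambda^2\C^{2n+1}$ with $\del\beta=\omega$ and $\delbar\beta=\eta$. Since $\beta_z$ lies in $\cV$, it annihilates $\cG_0\oplus\cdots\oplus\cG_n$. Since $\beta_\zb$ lies in $\cE$, it annihilates $\cG_1$. Therefore $Y=\beta f$ satisfies $\langle Y,f\rangle=0$ and
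\[
Y_{z\zb}=(\beta f_z)_\zb=\beta f_{z\zb}=-|f_z|^2Y.
\]
By Lemma \ref{lem:rigid}, we may subtract a constant from $\beta$ to arrange that $\beta f=0$. Differentiating repeatedly in $z$ gives $\beta\,\del_z^kf=0$ for all $k$. So $\beta$ annihilates $\cG_0\oplus\cdots\oplus\cG_n$, which means that $\beta\in\Gamma(\cV)$. Then $\omega=\del\beta$ is orthogonal to $H$ by Lemma \ref{lem:hodge}, and so $\omega=0$.

Thus $c=0$, and \eqref{eq:t-c} gives $t=\rN/2$. By Proposition \ref{prop:reduction}, $\Ind(f)=\rM$ and $\Null(f)=\rN$.
\end{proof}

\end{document}
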